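\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\partiale}{\overrightarrow{\partial}_e}
\newcommand{\pe}{\overrightarrow{p}_e}
\newcommand{\pv}{\overrightarrow{p}_v}

\begin{document}

\title{A short proof of the directed paths conjectures of Bollob\'as and Leader}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a down-set and $B$ a disjoint up-set in the hypercube $Q_n$. Settling two conjectures of Bollob\'as and Leader, Pinto showed that the largest number of edge-disjoint paths from $A$ to $B$ can be attained by directed paths, and that the same holds for paths with disjoint interiors. We prove both theorems by one short argument: if a family of paths takes a downward step, then reflecting some of its edges in one coordinate produces a shorter family with as many paths. The proof needs no flow theorem, compression or isoperimetric inequality. It also shows that every family of a given size and least total length is already directed.
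\end{abstract}

\section{Introduction}

The vertices of the hypercube $Q_n$ are the subsets of $[n]=\{1,\dots,n\}$, two of them being adjacent when they differ in a single element. A path is \emph{directed} if each vertex after the first is obtained from its predecessor by adding an element. A set of vertices is a \emph{down-set} if it is closed under taking subsets, and an \emph{up-set} if it is closed under taking supersets.

Given disjoint sets of vertices $A$ and $B$, we call the vertices outside $A\cup B$ \emph{inner}. As usual, a \emph{path from $A$ to $B$} starts in $A$, ends in $B$, and otherwise uses only inner vertices. It may consist of a single edge.

\subsection{Edge-disjoint paths}

Let $p_e(A,B)$ be the maximum number of edge-disjoint paths from $A$ to $B$, and let $\pe(A,B)$ be the maximum when the paths must be directed. Bollob\'as and Leader \cite{BL} bounded $p_e(A,B)$ from below in terms of $|A|$ and $|B|$. They conjectured that their bound also holds for $\pe(A,B)$ when $A$ is a down-set and $B$ is an up-set. Pinto established this in the following strong form.

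\begin{theorem}[Pinto \cite{Pinto}]\label{edges}
If $A$ is a down-set and $B$ is a disjoint up-set in $Q_n$, then $\pe(A,B)=p_e(A,B)$.
\end{theorem}

Pinto's proof passes from paths to cuts by the Max-Flow-Min-Cut Theorem. It then turns a minimum directed cut into a down-set, one coordinate at a time, by showing that at least one of two compressions does not enlarge the directed boundary. See also Johnson's account in \cite{Johnson}.

\subsection{Vertex-disjoint paths}

Define $p_v(A,B)$ and $\pv(A,B)$ in the same way, for distinct paths with pairwise disjoint interiors. Bollob\'as and Leader gave a bound and made a conjecture here too, and Pinto again proved more.

\begin{theorem}[Pinto \cite{Pinto}]\label{vertices}
If $A$ is a down-set and $B$ is a disjoint up-set in $Q_n$, then $\pv(A,B)=p_v(A,B)$.
\end{theorem}

The proof in \cite{Pinto} uses Menger's Theorem and a second boundary calculation for the two compressions.

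In Section 2 we obtain both theorems from a single lemma, which reroutes the paths themselves. The rerouting is an exchange along an alternating (Kempe) chain, as in K\"onig's proof of his edge-colouring theorem \cite{Konig}. To set it up we pad the paths with loops, a standard device for turning disjoint paths into bipartite matchings. The closest earlier argument in the cube that we know of is Chakrabarty and Seshadhri's proof \cite{CS} of the Lehman--Ron theorem \cite{LR}. They describe a walk that alternately flips a fixed coordinate and follows given paths forwards or backwards. Their paths are already directed, and their walk serves to analyse a minimum cut, while ours serves to remove a downward step.

Section 3 records the conjectured bounds, and recovers Pinto's directed edge isoperimetric inequality as a consequence.

\section{Reflections and Directed Paths}

Fix a down-set $A$ and a disjoint up-set $B$. A \emph{step} of a path is an ordered pair $uv$ of consecutive vertices, so $uv$ and $vu$ are different steps. For a positive integer $c$, a \emph{$c$-family} is a set of paths from $A$ to $B$ in which no step occurs twice and no inner vertex lies on more than $c$ paths. Its \emph{length} is its total number of steps.

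\begin{lemma}\label{shorten}
If a $c$-family of $k$ paths contains a path that is not directed, then there is a shorter $c$-family of $k$ paths.
\end{lemma}

\begin{proof}
Some step removes an element, say $i$. Call a vertex \emph{upper} if it contains $i$ and \emph{lower} otherwise. Write $v'=v\triangle\{i\}$, and call $u'v'$ the \emph{mirror image} of $uv$. As $A$ is a down-set and $B$ is an up-set,
\begin{equation}\label{inner}
\text{if $v$ is lower, $v\notin A$ and $v'\notin B$, then $v$ and $v'$ are both inner.}
\end{equation}

Form a digraph $D$ whose arcs are the steps of the family. Every arc has two \emph{ends}, a tail and a head, which we treat as separate objects sitting at vertices. Add loops until each inner vertex carries exactly $c$ tails and $c$ heads. The set $A$ carries $k$ tails and no heads, and $B$ carries $k$ heads and no tails. Arcs of the form $vv'$ are \emph{vertical}; all others, including loops, are \emph{horizontal}.

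Whenever $v$ and $v'$ are both inner, pair the tails at $v$ with the tails at $v'$, and the heads at $v$ with the heads at $v'$. Paired ends are \emph{partners}. We impose one rule: if a step and its mirror image both occur in $D$, then their tails, if paired at all, are paired with each other, and likewise their heads. This can be arranged because no step occurs twice.

\medskip\noindent\emph{The chain.}
Take a step $x'x$ that removes $i$. Its tail has a partner, by \eqref{inner}. Starting from this tail, alternately \emph{jump} from an end to its partner and \emph{run} from an end of a horizontal arc to its other end, until the required move is unavailable. The jumps and the runs form two matchings on the set of ends, and the second matching misses our starting point. So no end is visited twice, and the process stops. The visited ends repeat the pattern
\[
\text{upper tail}\xrightarrow{\text{jump}}\text{lower tail}\xrightarrow{\text{run}}\text{lower head}\xrightarrow{\text{jump}}\text{upper head}\xrightarrow{\text{run}}\cdots,
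\]
so the last of them is either
\begin{itemize}
\item[(a)] a lower tail or upper head of a vertical arc, which therefore adds $i$ and is not $x'x$; or
\item[(b)] a lower head or upper tail that has no partner.
\end{itemize}

\noindent\emph{The reflection.}
Move each visited end from its vertex $v$ to $v'$, and call the resulting digraph $D^*$. The arc $x'x$ has exactly one end moved, so it becomes a loop, as does the last arc in case (a). Every other arc either stays put or is replaced by its mirror image. Hence $D^*$ has fewer non-loop arcs than $D$, and each lies along an edge of $Q_n$. None of them occurs twice. Indeed, if a step is reflected and its mirror image also occurs in $D$, then by our rule the chain reached the former by jumping from the latter, so the latter is reflected too.

\medskip\noindent\emph{The new paths.}
Visited partners simply trade places. So the numbers of heads and tails at each vertex are unchanged, except for the effect of the last end in case (b). By \eqref{inner}, that end is either a head that has moved into $B$ or a tail that has moved into $A$.

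Unless a tail has moved into $A$, then, $D^*$ has $k$ tails and no heads in $A$, and has $c$ tails and at most $c$ heads at each inner vertex. Take the $k$ arcs leaving $A$ in turn, and extend each along unused arcs until it reaches $B$. We never get stuck, since whenever we enter an inner vertex there is an unused arc leaving it. Erasing loops and cycles from these walks gives a $c$-family of $k$ paths. Its steps are non-loop arcs of $D^*$, so it is shorter than the original family.

If a tail has moved into $A$, then $D^*$ has $k$ heads and no tails in $B$, and has $c$ heads and at most $c$ tails at each inner vertex. We build the walks in the same way, backwards from $B$.
\end{proof}

For example, in $Q_3$ take $A=\{\emptyset\}$, $B=\{123\}$, $c=1$ and the path $\emptyset,1,12,2,23,123$, so that $i=1$. The chain visits the tail at $12$, the tail at $2$ and the head at $23$, which has no partner. The reflection turns $12\to 2$ into a loop and $2\to 23$ into $12\to 123$, and the new path is $\emptyset,1,12,123$.

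\subsection{The edge case}

\begin{proof}[Proof of Theorem \ref{edges}]
Any $k$ edge-disjoint paths from $A$ to $B$ form an $n$-family, since every vertex has degree $n$. Applying Lemma \ref{shorten} for as long as possible, we reach an $n$-family of $k$ directed paths. Directed paths with no common step have no common edge. Thus $\pe(A,B)\geq p_e(A,B)$, and the reverse inequality is trivial.
\end{proof}

\subsection{The vertex case}

\begin{proof}[Proof of Theorem \ref{vertices}]
Distinct paths from $A$ to $B$ with disjoint interiors share no step, since a shared step would join $A$ to $B$ and so be the whole of both paths. The sets of such paths are therefore exactly the $1$-families. Repeated application of Lemma \ref{shorten} makes any $1$-family directed without changing the number of paths. Thus $\pv(A,B)\geq p_v(A,B)$, and again the reverse inequality is trivial.
\end{proof}

In both proofs, a family that is not directed is replaced by a strictly shorter one of the same kind. So we have also shown the following.

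\begin{corollary}
Among the families of $k$ edge-disjoint paths from $A$ to $B$, every family of least total length consists of directed paths. The same is true for families of $k$ paths with disjoint interiors.
\end{corollary}

\section{Consequences}

Nothing in this section is needed for Theorems \ref{edges} and \ref{vertices}. We continue to assume that $A$ is a down-set and $B$ is a disjoint up-set.

\subsection{The bounds of Bollob\'as and Leader}

For any disjoint sets of vertices $X$ and $Y$, Bollob\'as and Leader \cite{BL} proved that $p_e(X,Y)\geq (n-r)2^r$ if $|X|=|Y|=2^r$, and that $p_v(X,Y)\geq\binom{n}{r+1}$ if $|X|=|Y|=\sum_{j=0}^r\binom{n}{j}$. Theorems \ref{edges} and \ref{vertices} therefore give the conjectured statements.

\begin{corollary}[Pinto \cite{Pinto}]
If $|A|=|B|=2^r$, then $\pe(A,B)\geq (n-r)2^r$. If $|A|=|B|=\sum_{j=0}^r\binom{n}{j}$, then $\pv(A,B)\geq\binom{n}{r+1}$.
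\end{corollary}

The bounds for all other sizes, stated in amended form in \cite[Section 3]{Pinto}, transfer to directed paths in the same way.

\subsection{The directed edge boundary}

Write $\partial_e(S)$ for the set of edges between $S$ and $S^c$, and $\partiale(S)$ for the set of those whose smaller endpoint lies in $S$. Pinto deduced Theorem \ref{edges} from the following statement, and we can now argue in the opposite direction.

\begin{corollary}[Pinto \cite{Pinto}]
Over the sets $S$ with $A\subseteq S\subseteq B^c$, the minima of $|\partiale(S)|$ and $|\partial_e(S)|$ are equal, and both are attained by a down-set.
\end{corollary}

\begin{proof}
By the edge form of Menger's Theorem, the minimum of $|\partial_e(S)|$ is $p_e(A,B)$. Let $S_0$ attain it. Every directed path from $A$ to $B$ leaves $S$ along an edge of $\partiale(S)$, so Theorem \ref{edges} gives $|\partiale(S)|\geq p_e(A,B)=|\partial_e(S_0)|$ for every $S$ with $A\subseteq S\subseteq B^c$. Taking $S=S_0$ shows that $\partiale(S_0)=\partial_e(S_0)$. Hence $S_0$ is a down-set and attains both minima.
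\end{proof}

\end{document}
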